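\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\Cone}{\operatorname{Cone}}

\title{Mutation and the 3D index for hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that hyperbolic knots related by a Conway mutation have the same 3D index, for every peripheral class. This was predicted by Dimofte, Gaiotto and Gukov.
\end{abstract}

\section{Introduction}

Consider a hyperbolic knot $K\subset S^3$ and a sphere $C$ that cuts it transversely at four points. Identify $C$ with the boundary of a regular tetrahedron whose vertices are these points, and let $\tau$ be one of the three half-turns of the tetrahedron. Regluing the two sides of $C$ by $\tau$ produces the mutant $K^\tau$. The exteriors of $K$ and $K^\tau$ are denoted by $M$ and $M^\tau$. By a theorem of Ruberman \cite{Ruberman}, $M^\tau$ is hyperbolic, of the same volume as $M$. Morton and Traczyk \cite{MT} proved that the colored Jones polynomials also agree.

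The 3D index was introduced by Dimofte, Gaiotto and Gukov \cite{DGG}. It associates a series in $\Z((q^{1/2}))$ to a suitable ideal triangulation and a class $\eta\in H^1(\partial M;\Z)$. Garoufalidis, Hodgson, Rubinstein and Segerman \cite{GHRS} applied it to the Epstein--Penner decomposition and obtained a topological invariant $I_M(\eta)$ of cusped hyperbolic manifolds.

\begin{theorem}\label{thm:main}
Let $K\subset S^3$ be an oriented hyperbolic knot and $K^\tau$ any of its Conway mutants. For a suitable orientation of $K^\tau$,
$$
I_M(\eta)=I_{M^\tau}(\eta)\qquad\text{for all }\eta\in H^1(\partial M;\Z),
$$
where $\partial M$ and $\partial M^\tau$ are identified by means of meridians and longitudes.
\end{theorem}

This equality was predicted in \cite[\S4.7]{DGG}, with arguments from supersymmetric gauge theory and a computation of the first terms for the Kinoshita--Terasaka and Conway knots. We know of no earlier mathematical proof. There are two difficulties. The Epstein--Penner decomposition need not contain the Conway sphere, and the index of an arbitrary triangulation that does contain it may diverge. Moreover, a mutation that reverses the strands of a tangle changes the sign of $\eta$ along only a part of the cusp, so the two sums do not correspond term by term.

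The closest mathematical work is that of Celoria, Hodgson and Rubinstein \cite{CHR}, who define a relative index with a gluing formula and apply it to Dehn filling. We use a version of it for tangles. To change the triangulation we rely on the invariance of the meromorphic index, due to Garoufalidis and Kashaev \cite{GK}. We study a tangle by closing it up with a symmetric one, a technique used by Menal-Ferrer and Porti \cite{MP} for Reidemeister torsion.

In Section~\ref{sec:mutation} we construct triangulations adapted to $C$, and in Proposition~\ref{prop:criterion} we reduce the theorem to a symmetry of the index of a single tangle. Section~\ref{sec:sign} shows that, for a manifold with several cusps, the sign of $\eta$ may be changed at any cusp. In Section~\ref{sec:tangle} we apply this to a three-cusped closure of the tangle, whose index turns out to determine that of the tangle. Section~\ref{sec:example} treats the Kinoshita--Terasaka and Conway knots, and Section~\ref{sec:other} contains some remarks and questions.

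\section{Mutation}\label{sec:mutation}

The sphere $C$ bounds two balls $B_1$ and $B_2$. Set
$$
S=C\cap M,\qquad M_i=M\cap B_i,\qquad P_i=\partial M\cap B_i .
$$
Thus $P_i$ consists of two annuli, one around each strand of $K\cap B_i$. If $S$ is compressible, one of the tangles is a rational tangle, possibly with local knots. Mutation can then only move or reverse connected summands, and $K^\tau=K$ because $K$ is prime. We therefore assume that $S$ is incompressible. The tetrahedron gives an ideal triangulation $\Delta$ of $S$, invariant under the three half-turns.

\subsection{States and weights}

We recall the description of the index in \cite{GHHR}. Put $v=-q^{1/2}$ and $(q)_k=\prod_{i=1}^k(1-q^i)$. For integers $a,b\geq0$, let
\begin{equation}\label{eqn:J}
J(a,b,0)=q^{ab/2}\sum_{k\geq0}\frac{(-1)^kq^{k(k+1)/2+ka}}{(q)_k(q)_{k+b}} .
\end{equation}
This extends to a symmetric function on $\Z^3$ with $J(a+1,b+1,c+1)=v^{-1}J(a,b,c)$.

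Let $T$ be an oriented ideal triangulation, possibly with unglued faces. A tetrahedron has three pairs of opposite edges, cyclically ordered by the orientation. A \emph{triple} assigns integers $(a,b,c)$ to these pairs, up to a common additive constant. It is \emph{normalized} when $\min(a,b,c)=0$. Its \emph{shears} at the edges of the three pairs are $b-c$, $c-a$ and $a-b$. A \emph{state} $x$ is a choice of a triple $x_t$ for each tetrahedron $t$, such that the shears add up to zero around every interior edge. These are the $Q$-matching equations of normal surface theory. At a boundary edge, the sum is called the shear of $x$. \emph{Real states} are defined in the same way, and form a vector space.

A state can be read on the cusp sections. Give each side of a cusp triangle the entry of the edge at the opposite corner. The shear at a corner is then the difference between the two sides that meet there. By the matching equations, these local functions fit together into a function $f$ on the sides in the universal cover of each cusp section, unique up to a constant. The \emph{holonomy} of $x$ is the cohomology class
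$$
\partial x(g)=f(g\sigma)-f(\sigma),
$$
where $g$ is a deck transformation and $\sigma$ is any side.

An \emph{angle assignment} $\alpha$ gives a real number to each pair of opposite edges, with sum $1$ in each tetrahedron; angles are measured in units of $\pi$. The \emph{weight} of a state is
$$
W_\alpha(x)=\prod_t v^{\alpha_t\cdot x_t}J(x_t).
$$
It does not depend on the representatives of the triples. Using normalized triples $x_t=(a_t,b_t,c_t)$, define
$$
A_\alpha(x)=\sum_t\alpha_t\cdot x_t,\qquad \delta(x)=\sum_t(a_tb_t+b_tc_t+c_ta_t).
$$
By \eqref{eqn:J},
\begin{equation}\label{eqn:order}
W_\alpha(x)=v^{A_\alpha(x)}q^{\delta(x)/2}\,(1+O(q)).
\end{equation}
Our formal series in $v$ may have real exponents, with finitely many below any bound.

We call $\alpha$ \emph{balanced} if the angles add up to $2$ around each interior edge. Suppose that $T$ has no unglued faces and triangulates a manifold $N$ bounded by tori. A balanced $\alpha$ has a \emph{rotation} $\theta\in H^1(\partial N;\R)$, whose value on an essential simple normal curve is the signed sum of the angles that it cuts off. Every $\theta$ occurs \cite{Neumann}, and
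\begin{equation}\label{eqn:euler}
A_\alpha(x)=-\chi(x)+\tfrac12\,\theta\cdot\partial x ,
\end{equation}
where the dot is the intersection pairing and the formal Euler characteristic $\chi(x)$ does not depend on $\alpha$ \cite[Appendix]{GHHR}. We call $\alpha$ \emph{straight} if it is balanced and $\theta=0$. The index of $T$ is
$$
I_T(\eta)=\sum_{\partial x=\eta}W_\alpha(x),\qquad \alpha\text{ straight}.
$$
In \cite{GHHR} this sum is split further according to a class in $H_2(N,\partial N;\Z/2)$. For a knot exterior that class is determined by $\eta$.

\subsection{Efficient triangulations}

\begin{lemma}\label{lem:estimate}
Let $V$ be a vector space of real states, and assume that $A_\alpha(x)>0$ for every nonzero $x\in V$ with $\delta(x)=0$. Given a state $x_0$, there are $\varepsilon,c>0$ such that
$$
A_\beta(x)+\delta(x)\geq\varepsilon|x|-c
$$
for all $x\in x_0+V$ and all $\beta$ close to $\alpha$.
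\end{lemma}

\begin{proof}
Let $m(x)$ be the sum of the middle entries of the normalized triples. It vanishes exactly when $\delta(x)$ does. Both $A_\alpha$ and $m\geq 0$ are Lipschitz and positively homogeneous. By compactness of the unit sphere, $A_\alpha+km\geq2\varepsilon|x|$ on $V$, for some $k,\varepsilon>0$. The same holds on $x_0+V$ up to an additive constant. If there are $r$ tetrahedra, then $\delta\geq m^2/r\geq km-k^2r/4$. Finally, $|A_\beta-A_\alpha|\leq\varepsilon|x|$ for $\beta$ close to $\alpha$.
\end{proof}

By \eqref{eqn:order}, the weights of the states in $x_0+V$ can then be added, in any order, as formal series. The sum also converges absolutely for $0<v<1$, since \eqref{eqn:J} bounds $|J(a,b,0)|$ by a constant times $v^{ab}$.

\begin{definition}
The pair $(T,\alpha)$ is \emph{efficient} if $A_\alpha(x)>0$ for every nonzero real state $x$ with $\delta(x)=0$. A triangulation without unglued faces is \emph{efficient} if this holds for one, hence every, straight $\alpha$.
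\end{definition}

Examples are obtained as follows. Take a hyperbolic manifold with totally geodesic boundary, possibly empty, decomposed into finitely many convex ideal polyhedra. Divide each polyhedron into ideal tetrahedra. Where the two triangulations of a face disagree, join them by flips and insert a flat tetrahedron for each flip. Finally, layer on the boundary the flat tetrahedra of any sequence of flips. We call the result a \emph{polyhedral triangulation}. It carries the dihedral angles; those of a flat tetrahedron are $1$ at the two diagonals and $0$ elsewhere. These angles are balanced and add up to $1$ at each boundary edge. They are straight when the boundary is empty, because the cusp sections are Euclidean.

\begin{lemma}\label{lem:polyhedral}
A polyhedral triangulation with its dihedral angles is efficient.
\end{lemma}

\begin{proof}
No angle is negative, so $A_\alpha\geq0$. Suppose that $A_\alpha(x)=\delta(x)=0$. Then $x$ vanishes on the tetrahedra that are not flat. On a flat one, the normalized entry of the diagonals is zero, and so is one of the other two entries. The triple therefore vanishes if its shear at the lower diagonal does. Every other tetrahedron at that edge either is not flat or was layered earlier. The matching equations give $x=0$ by induction.
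\end{proof}

We use the following result of Garoufalidis and Kashaev.

\begin{theorem}[{\cite[Theorem 1.1 and \S3.1]{GK}}]\label{thm:GK}
Let $T$ be an ideal triangulation of a compact oriented $3$-manifold $N$ bounded by tori, and fix $0<v<1$. The function
$$
Z_T(\alpha)=\sum_xW_\alpha(x),
$$
defined when all angles are positive, extends meromorphically to complex angle assignments. Its restriction to the balanced ones is a meromorphic function of $\theta$ that does not depend on $T$.
\end{theorem}

In \cite{GK}, $Z_T$ is written as an integral with one circle variable for each edge, and their $q$ is our $q^{1/2}$. By \cite[\S2.2]{GK}, their weight for a tetrahedron is the sum over all triples of $v^{\alpha_t\cdot x_t}J(x_t)$ times the monomial whose exponents are the shears. Integration selects the states and gives the sum above.

\begin{proposition}\label{prop:invariance}
All efficient triangulations of $N$ have the same index.
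\end{proposition}

\begin{proof}
Let $T$ be efficient. The set $\Omega$ of those $\alpha$ for which $(T,\alpha)$ is efficient is open and convex. It contains the positive assignments and the straight ones. By Lemma~\ref{lem:estimate}, $\sum_xW_\alpha(x)$ is holomorphic on the connected domain $\operatorname{Re}\alpha\in\Omega$, so there it equals the extension in Theorem~\ref{thm:GK}. By \eqref{eqn:euler}, its restriction to balanced assignments is
$$
\sum_\eta I_T(\eta)\,v^{\theta\cdot\eta/2}
$$
for all $\theta$ with small real part. This function determines its Fourier coefficients $I_T(\eta)$.
\end{proof}

The triangulations of \cite{GHRS} are polyhedral. Hence, when $N$ is hyperbolic, the common index in Proposition~\ref{prop:invariance} is $I_N$.

\subsection{Triangulations of the tangles}

\begin{lemma}\label{lem:geodesic}
The manifold $M_i$ has a hyperbolic structure of finite volume, with rank one cusps at $P_i$ and totally geodesic boundary $S$. If $\gamma\subset S$ is an essential nonperipheral simple closed curve, there is also such a structure with a further cusp at $\gamma$ and boundary $S\setminus\gamma$.
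\end{lemma}

\begin{proof}
Since $S$ is incompressible, $M_i$ is irreducible. An incompressible torus in $M_i$ would be parallel to $\partial M$ across a region containing $S$. This is impossible, as $\pi_1(S)$ is not abelian.

Let $U\subset M_i$ be an incompressible annulus with boundary in $S$. It cannot have exactly one boundary curve peripheral in $S$, for capping it off in $C$ would give a sphere meeting $K$ three times. If both curves are peripheral, push them into $P_i$. Then $U$ is boundary parallel in $M$, across a solid torus that cannot contain $S$, so $U$ is parallel into $P_i$.

If neither curve is peripheral, they cobound an annulus $U'\subset S$. The torus $U\cup U'$ is compressible in $M_i$ and does not lie in a ball, so it bounds a solid torus. A component of $\partial U'$ is essential in this solid torus and bounds a disc in $C$ outside it. As we are in $S^3$, it is a longitude, and $U$ is parallel to $U'$.

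It follows that the double of $M_i$ along $S$, or along $S\setminus\gamma$, is irreducible and atoroidal. If it were Seifert fibered, $M_i$ would be an interval bundle with that horizontal boundary. In the first case it would contain an annulus of a type just excluded, and in the second case $S$ would be compressible. The double is thus hyperbolic by Thurston's theorem \cite{Morgan}, and the doubling surface is totally geodesic by Mostow rigidity.
\end{proof}

Next we adapt the convex hull construction of Epstein and Penner \cite{EP}. It was extended to groups of infinite covolume by Akiyoshi and Sakuma \cite{AS}; we prove the finiteness that we need.

\begin{lemma}\label{lem:cells}
With totally geodesic boundary $S$, the manifold $M_i$ decomposes into finitely many convex ideal polyhedra.
\end{lemma}

\begin{proof}
Write $M_i=H/\Gamma$, with $H$ convex in the hyperboloid of a form of signature $(+,-,-,-)$. Choose disjoint invariant horoballs $\{p:\langle p,b\rangle\leq1\}$, $b\in\mathcal B$, at the cusp points. Take them so small that a boundary plane $\Pi$ of $H$ meets only those centered on $\partial\Pi$, and let $\mathcal B_\Pi$ be the set of the corresponding vectors. Let $n_\Pi$ be the unit normal with $\langle n_\Pi,\cdot\rangle\geq0$ on $H$. Consider the nonempty convex set
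$$
Q=\{w\in\R^4:\langle w,b\rangle\geq1\text{ for all }b\in\mathcal B\}.
$$

No future null vector $y$ pointing to the limit set lies in $Q$. This is clear if it points to a cusp. Otherwise a ray towards $y$ returns infinitely often to the compact part of $M_i$. This gives $p_k\in H$ and $b_k\in\mathcal B$ with $\langle y,p_k\rangle\to0$ and $\langle p_k,b_k\rangle$ bounded, so that $\langle y,b_k\rangle\leq2\langle y,p_k\rangle\langle p_k,b_k\rangle\to0$. The same argument applies to $\Pi$ and $\mathcal B_\Pi$, since $S$ has finite area.

We claim that each $w\in Q$ has the form
\begin{equation}\label{eqn:w}
w=\lambda p\quad(p\in H),\qquad\text{or}\qquad w=\lambda p+s\,n_\Pi\quad(p\in\Pi,\ s>0),
\end{equation}
with $\lambda>0$. The orthogonal projection of $w$ to the span of $\Pi$ pairs to at least $1$ with $\mathcal B_\Pi$, whose directions are dense in $\partial\Pi$. It is not null, so it is future timelike. This proves the claim if some $\langle w,n_\Pi\rangle$ is negative. Otherwise $w$ lies in the convex cone defined by all the inequalities $\langle\cdot,n_\Pi\rangle\geq0$. This is the closure of the cone on $H$, since the limit set has empty interior. As $w$ is not null, the claim follows.

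By \eqref{eqn:w}, each $w\in Q$ pairs positively with all directions of the limit set. Hence near $w$ only finitely many of the inequalities defining $Q$ matter. The normal cones of $Q$ therefore meet along faces. The one at a vertex $w$ is spanned by the finitely many $b$ with $\langle w,b\rangle=1$, and it defines a convex ideal polyhedron in $H$. An interior point $p$ of $H$ is a positive combination of vectors of $\mathcal B$ that span $\R^4$. Thus $\langle\cdot,p\rangle$ is proper on $Q$ and has a minimum at a vertex, so the polyhedra cover the interior of $H$.

Write a vertex $w$ as in \eqref{eqn:w}. If $p$ were inside the horoball of $b_0$, then for $b\neq b_0$ we would have
$$
\langle w,b\rangle\geq\lambda\langle p,b\rangle>\lambda\langle p,b_0\rangle=\langle w,b_0\rangle\geq1,
$$
and $w$ would not be a vertex. So, modulo $\Gamma$, $p$ lies in a fixed compact set. There is then $b'\in\mathcal B$, belonging to $\mathcal B_\Pi$ in the second case, with $\langle p,b'\rangle\leq c$ for a uniform $c$. Hence $\lambda\geq1/c$, and every $b$ with $\langle w,b\rangle=1$ satisfies $\langle p,b\rangle\leq c$. This leaves finitely many $b$, so there are finitely many polyhedra modulo $\Gamma$. Their vertices are cusp points, so they form a locally finite family, and they cover $H$.
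\end{proof}

Any two ideal triangulations of $S$ are related by flips \cite{Hatcher}. We may therefore fix a polyhedral triangulation $T_i$ of $M_i$ with boundary $\Delta$. Its cusp sections are Euclidean annuli with geodesic boundary, with some flat triangles added. Consequently:
\begin{itemize}
\item[$(*)$] In each annulus of $P_i$, the signed sum of angles vanishes along the core, and along any simple normal arc that joins the two boundary circles.
\end{itemize}

\subsection{The index of a tangle}\label{subsec:tangleindex}

Each boundary circle of $P_2$ consists of three sides, one for each corner of $\Delta$ at that puncture. A \emph{boundary datum} $\xi$ gives, for each annulus of $P_2$, an integer function $f$ on the boundary sides of its universal cover, up to a constant. We require that a deck transformation change $f$ by a constant, and that $f$ have the same jump at the two ends of each edge $e$ of $\Delta$, the circles being oriented as the boundary of $P_2$. This jump is the shear $s_\xi(e)$. Let $\Xi$ be the set of boundary data.

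A state $x$ of $T_2$ restricts to a boundary datum $\xi(x)$. The \emph{index of the tangle} is the function
$$
\psi(\xi)=\sum_{\xi(x)=\xi}W_\alpha(x),\qquad\xi\in\Xi .
$$
By Lemmas~\ref{lem:estimate} and~\ref{lem:polyhedral} it is well defined, and only finitely many $\psi(\xi)$ have a term of order below a given bound.

Let $\tau_i$ be the half-turn that exchanges the two ends of each strand of $K\cap B_i$. It extends to an involution of $\partial M_i=S\cup P_i$, turning each annulus over. In particular $\tau_2$ acts on $\Xi$, although it need not extend to $M_2$.

\begin{proposition}\label{prop:criterion}
If $\psi\circ\tau_2=\psi$, then Theorem~\ref{thm:main} holds for $\tau=\tau_2$.
\end{proposition}

\begin{proof}
Gluing $T_1$ to $T_2$ by the identity or by $\tau$ gives triangulations of $M$ and $M^\tau$. Their angles are balanced, and straight by $(*)$. They are efficient, because $T_1$ and $T_2$ are. By Proposition~\ref{prop:invariance} they compute $I_M$ and $I_{M^\tau}$.

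A state of the first one is a pair $(x_1,x_2)$ whose shears cancel along $\Delta$. Both this condition and the holonomy depend only on $x_1$ and $\xi(x_2)$. Thus, for a certain set $X_\eta$ of pairs,
$$
I_M(\eta)=\sum_{(x_1,\xi)\in X_\eta}W_\alpha(x_1)\,\psi(\xi).
$$
Identify $\partial M^\tau$ with $\partial M$ by the identity on $P_1$ and by $\tau$ on $P_2$. Then $I_{M^\tau}(\eta)$ is the same sum with $\psi(\tau\xi)$ in place of $\psi(\xi)$, so the two are equal.

This identification preserves the orientation and the meridian. It also preserves the longitude. Indeed, $M^\tau$ is obtained from $M$ by cutting along a copy of $\partial M_2$ pushed into $M_2$ and regluing by $\tau$. This map is a hyperelliptic involution and acts as $-1$ on $H_1(\partial M_2)$. By Mayer--Vietoris, the kernel of $H_1(\partial M)\to H_1(M)$ is unchanged.
\end{proof}

\section{Changing the sign at a cusp}\label{sec:sign}

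The aim of this section is the following.

\begin{proposition}\label{prop:sign}
Let $N$ be an oriented hyperbolic $3$-manifold of finite volume with at least two cusps. Then $I_N(\eta)$ is unchanged when the restriction of $\eta$ to one cusp is replaced by its negative. In particular, $I_N(-\eta)=I_N(\eta)$.
\end{proposition}

A cusp made of two tetrahedra has an involution that reverses its holonomy, as observed in \cite{CHR}. In Subsection~\ref{subsec:cones} we reduce the cone on any geodesic triangulation of a torus to that case, and in Subsection~\ref{subsec:small} we find such a cone in $N$.

\subsection{Cones on tori}\label{subsec:cones}

We need the pentagon identity \cite{Garoufalidis,GHRS}, which reads as follows in terms of states. Divide a bipyramid into two tetrahedra, and also into three. Take angles that are balanced at the central edge and have the same sums at the nine outer edges. Each state on the three tetrahedra has the same outer shears as exactly one state on the two. The weight of a state on the two tetrahedra is the sum of the weights of the corresponding states on the three. This correspondence preserves holonomies, since the outer shears determine $f$ on the boundary of each vertex link.

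Let $\Sigma$ be a geodesic triangulation of a flat torus. The cone $\Cone(\Sigma)$ has one tetrahedron for each triangle, and its unglued faces form $\Sigma$. Give the edges at the apex the Euclidean angles of $\Sigma$, which are positive. Let $G_\Sigma(s,\eta)$ be the sum of the weights of the states with shears $s$ at the edges of $\Sigma$ and holonomy $\eta$ at the apex.

\begin{lemma}\label{lem:cone}
$G_\Sigma(s,-\eta)=G_\Sigma(s,\eta)$.
\end{lemma}

\begin{proof}
First we check that the vertices may be perturbed. The resulting change $\beta$ of the angles has zero sum in each triangle and around each vertex, and zero rotation. So $\beta$ is the system of shears of a real function $f'$ on the edges of $\Sigma$. Regrouping terms gives
$$
\sum_t\beta_t\cdot x_t=-\sum_ef'(e)s(e).
$$
Hence $G_\Sigma(s,\eta)$ changes by a factor independent of $\eta$.

For generic vertices, there is a geodesic triangulation obtained from a one-vertex triangulation by inserting the other vertices, one at a time, in the interiors of triangles. It is connected to $\Sigma$ by flips through geodesic triangulations \cite{DST}. It is therefore enough to treat three situations.

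\emph{One vertex.} The half-turn of the torus exchanges the two triangles, preserves each edge and the angles, and acts as $-1$ on cohomology. This proves the lemma in this case.

\emph{Insertion of a vertex.} Suppose that $\Sigma$ comes from $\Sigma'$ by inserting a vertex. A $3$--$2$ move replaces $\Cone(\Sigma)$ by the union of $\Cone(\Sigma')$ and a tetrahedron $t$ that avoids the apex. Give $t$ the angles that preserve the sums at the outer edges. The pentagon identity yields
\begin{equation}\label{eqn:move}
G_\Sigma(s,\eta)=\sum_{x_t}W_\alpha(x_t)\,G_{\Sigma'}(s',\eta).
\end{equation}
Here the range of $x_t$ depends only on $s$, and $s'$ depends only on $s$ and $x_t$. So the lemma for $\Sigma'$ implies it for $\Sigma$.

\emph{A flip.} Suppose that $\Sigma'$ comes from $\Sigma$ by replacing the diagonal $e$ of a quadrilateral by $e'$. Now a $2$--$3$ move replaces $\Cone(\Sigma)$ by $\Cone(\Sigma')\cup t$, with angles on $t$ chosen as before. We obtain \eqref{eqn:move} again, provided that the weights of the states of $\Cone(\Sigma')\cup t$ with shears $s$ can be added in any order.

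To see this, apply Lemma~\ref{lem:estimate} to the space of real states with $s=0$. The edge $e$ lies only in $t$, so the two entries of $x_t$ away from $e$ are equal. If $\delta=0$, the normalized triple is then supported on the pair $\{e,e'\}$. The angle of this pair is the sum of the angles of the quadrilateral at the ends of $e'$, which is positive. All angles of $\Cone(\Sigma')$ are positive too, so the lemma applies.
\end{proof}

\subsection{A small cusp}\label{subsec:small}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
Take disjoint horoball neighborhoods of the cusps, and let $U$ be that of the chosen cusp. Outside $U$, the distance to the other neighborhoods is bounded. Replace $U$ by a smaller neighborhood, whose distance from $N\setminus U$ exceeds this bound, and form the Epstein--Penner decomposition \cite{EP}. The vertices of each polyhedron are the centers of the horoballs nearest to some point. If one of these lies over the chosen cusp, that point is in the corresponding lift of $U$. Hence each polyhedron has at most one vertex at this cusp.

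Triangulate each such polyhedron by coning from that vertex. The faces through it receive the same triangulation from both sides. We get a polyhedral triangulation of $N$ in which the tetrahedra at the chosen cusp form $\Cone(\Sigma)$, for a geodesic triangulation $\Sigma$ of the cusp section.

Group the states according to their restriction to the remaining tetrahedra and the shears $s$ of the cone. These data determine the holonomy at the other cusps, because the link in the cone of each vertex of $\Sigma$ is a disc. Each group contributes a fixed weight times $G_\Sigma(s,\eta|_\Sigma)$, and we conclude by Lemma~\ref{lem:cone}.
\end{proof}

\section{Invariance of the index of a tangle}\label{sec:tangle}

We now verify the hypothesis of Proposition~\ref{prop:criterion}. In Subsection~\ref{subsec:ring} we pair $\psi-\psi\circ\tau_2$ with the index of a symmetric tangle, and show that the result vanishes for every peripheral class. In Subsection~\ref{subsec:lowest} we show that these pairings suffice.

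\subsection{A symmetric tangle}\label{subsec:ring}

Number the punctures so that the strands in $B_2$ join $1$ to $3$ and $2$ to $4$. Write $\tau=\tau_2=(13)(24)$. Cutting $\Delta$ along $12$ and $34$ leaves an annulus, with core $\gamma$. Its triangles and interior edges are, in cyclic order,
$$
\begin{array}{llll}
F_0=123,&F_1=234,&F_2=124,&F_3=134,\\
e_0=13,&e_1=23,&e_2=24,&e_3=14,
\end{array}
$$
where $e_j$ separates $F_{j-1}$ from $F_j$. Cone this annulus to a new vertex $0$, and let $t_j$ be the cone on $F_j$. Glue the face $012$ of $t_0$ to the face $034$ of $t_1$, and the face $012$ of $t_2$ to the face $034$ of $t_3$, both by $0\mapsto0$, $1\mapsto3$, $2\mapsto4$. Call the result $R$. It represents two parallel strands with a ring around them. The half-turn $\tau$ acts on $R$, exchanging $t_0$ with $t_3$ and $t_1$ with $t_2$.

Give $t_j$ the angle $1/2$ at the pairs containing $e_j$ and $e_{j+1}$, and the angle $0$ at the third pair. These angles are $\tau$-invariant.

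We describe triples on the $t_j$ by the function $f$ on the universal cover of the annulus. Let $a_j$ be its value at $e_j$, and $b_j$ its value at the third side of $F_j$, for $j\in\Z$. The triple of $t_j$ is $(a_j,a_{j+1},b_j)$, and
$$
a_{j+4}=a_j+n,\qquad b_{j+4}=b_j+n,
$$
where $n$ is the holonomy along $\gamma$. These numbers are defined up to one common constant. The matching equations at the two edges ending at $0$ both read
\begin{equation}\label{eqn:vertical}
b_2-b_0=b_3-b_1 .
\end{equation}
The shear at $e_j$ is $a_{j-1}+a_{j+1}-b_{j-1}-b_j$, up to a sign that alternates with $j$. So it cancels the shear of a boundary datum $\xi$ when
\begin{equation}\label{eqn:match}
a_{j-1}+a_{j+1}-b_{j-1}-b_j=d_j(\xi),
\end{equation}
where $d_j(\xi)=\epsilon(-1)^js_\xi(e_j)$ and $\epsilon=\pm1$ is fixed by the orientation.

\begin{lemma}\label{lem:closure}
$T_2\cup R$ is an efficient triangulation of a hyperbolic manifold $L$ with three cusps, and its angles are straight.
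\end{lemma}

\begin{proof}
The union of $T_2$ and the cone on the annulus triangulates $M_2$ with a further cusp at $\gamma$. By Lemma~\ref{lem:geodesic} this is hyperbolic, bounded by two totally geodesic thrice-punctured spheres. The remaining face pairings glue these spheres together, and the gluing is isotopic to an isometry, as in \cite{Adams}. Each of the three annular cusps closes up to a torus. The structure is complete, since the two boundary horocycles of a cusp annulus have the same length.

The angle sum is $1+\frac12+\frac12$ at each $e_j$, it is $1+1$ at the edge $12=34$, and it is $4\cdot\frac12$ at each edge ending at $0$. The half-turn preserves the orientation of the cusp $0$ and reverses $\gamma$, so it acts as $-1$ on its homology. As it preserves the angles, the rotation at this cusp vanishes. At each of the other cusps, an arc across the annulus of $P_2$ closes up through corners of $t_0$ and $t_1$, cutting off only angles $0$. Hence the rotation vanishes by $(*)$.

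No angle is negative. A real state with $A_\alpha=\delta=0$ vanishes on $T_2$, by Lemma~\ref{lem:polyhedral}. On $R$ it has $a_j=a_{j+1}\leq b_j$, and \eqref{eqn:match} with $d_j=0$ gives $b_j=a_j$. So it is zero.
\end{proof}

For $\xi\in\Xi$, let $m_p$ be the sum of the shears of the three edges at the puncture $p$. This is the holonomy around $p$, so $m_1+m_3=m_2+m_4=0$. It follows that the six shears add up to zero, and that
\begin{equation}\label{eqn:d}
d_0=d_2,\qquad d_1-d_3=\epsilon\,(m_1-m_2).
\end{equation}
On the other hand, \eqref{eqn:match} gives
\begin{equation}\label{eqn:b}
\begin{aligned}
d_0-d_2&=(b_2-b_0)-(b_3-b_1),\\
d_1-d_3&=(b_2-b_0)+(b_3-b_1)-n .
\end{aligned}
\end{equation}
Thus \eqref{eqn:match} implies \eqref{eqn:vertical}. It also implies the matching equation at the edge $12=34$, because the shears of each $t_j$ at the three sides of $F_j$ add up to zero.

A solution $z=(a_j,b_j)$ of \eqref{eqn:match} therefore matches $\xi$ at all edges, and the pair $(\xi,z)$ has a holonomy in $H^1(\partial L;\Z)$. Let $\Phi(\eta,\xi)$ be the sum of the weights of those $z$ for which this holonomy is $\eta$. It converges by Lemma~\ref{lem:estimate} and the last paragraph of the preceding proof. By Lemma~\ref{lem:closure} and Proposition~\ref{prop:invariance},
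\begin{equation}\label{eqn:pairing}
I_L(\eta)=\sum_{\xi\in\Xi}\Phi(\eta,\xi)\,\psi(\xi).
\end{equation}

\begin{lemma}\label{lem:orthogonal}
The function $D=\psi-\psi\circ\tau$ satisfies $\sum_\xi\Phi(\eta,\xi)D(\xi)=0$ for every $\eta$.
\end{lemma}

\begin{proof}
The half-turn acts on $R$ and on $P_2$, hence on the three tori of $\partial L$. On each one it is an orientation preserving involution that reverses an essential curve, so it acts as $-1$ on cohomology. Thus $\Phi(\eta,\tau\xi)=\Phi(-\eta,\xi)$. By \eqref{eqn:pairing} the sum equals $I_L(\eta)-I_L(-\eta)$, which vanishes by Proposition~\ref{prop:sign}.
\end{proof}

\subsection{Terms of lowest order}\label{subsec:lowest}

The weight of $z$ is
$$
\prod_{j=0}^3v^{(a_j+a_{j+1})/2}J(a_j,a_{j+1},b_j)=v^{n/2}\prod_{j=0}^3v^{a_j}J(a_j,a_{j+1},b_j).
$$
By \eqref{eqn:order}, the last product lies in $\Z[[v]]$. Its constant term is $1$ if
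\begin{equation}\label{eqn:ground}
a_j=\min(a_{j+1},b_j)\qquad\text{for all }j,
\end{equation}
and it is $0$ otherwise. Call a pair $(\xi,z)$ \emph{minimal} if it satisfies \eqref{eqn:match} and \eqref{eqn:ground}. Then $v^{-n/2}\Phi(\eta,\xi)\in\Z[[v]]$, where $n=\eta(\gamma)$, and its constant term counts the minimal pairs $(\xi,z)$ with holonomy $\eta$.

\begin{lemma}\label{lem:triangular}
Every $\xi\in\Xi$ belongs to a minimal pair $(\xi,z)$ with the following property: any other minimal pair $(\xi',z')$ with the same holonomy has $d_0(\xi')<d_0(\xi)$.
\end{lemma}

\begin{proof}
Write $r^\pm=\max(\pm r,0)$. The solutions of \eqref{eqn:ground} are parametrized by the $4$-periodic sequences $r_j=a_{j+1}-b_j$, through
$$
a_{j+1}-a_j=r_j^+,\qquad b_j-a_j=r_j^- .
$$
In these terms $n=r_0^++\dots+r_3^+$, and \eqref{eqn:match} becomes
\begin{equation}\label{eqn:r}
r_j=d_j+r_{j-1}^- .
\end{equation}
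Each map $r\mapsto d_j+r^-$ is nonincreasing and bounded below. The composition of the four is therefore a bounded nondecreasing map of $\Z$, and it has a largest fixed point $r_0$. Let $z$ be the corresponding solution. If all $r_j$ were negative, $r_j+(-1)^j$ would also solve \eqref{eqn:r}, against the choice of $r_0$. Hence either $n>0$, or else $n=0$ and all the $a_j$ equal $\min_kb_k$.

Let $\eta$ be the holonomy of $(\xi,z)$. It determines $n$ and $b_1-b_0$, which are its values on two curves of the cusp $0$. It also determines the $m_p$. By \eqref{eqn:d} and \eqref{eqn:b}, it thus determines all the $b_j$ up to a common constant. So we may assume that $b'_j=b_j$ for any other minimal pair $(\xi',z')$ with holonomy $\eta$.

Moreover, $z'$ and $\eta$ determine $\xi'$. Equation \eqref{eqn:match} gives the shears at the $e_j$, and $m_1$, $m_3$ then give those at $12$ and $34$. The shears determine $f$, up to a constant, on each boundary line of the universal cover of an annulus of $P_2$. The holonomy of a curve crossing that annulus once fixes the difference of the two constants.

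If $n>0$, then \eqref{eqn:ground} gives $a'_j=\min(b_j,\dots,b_{j+3},a'_j+n)$, that is, $a'_j=\min(b_j,\dots,b_{j+3})$. Hence $z'=z$, and there is no other pair. If $n=0$, the sequence $a'_j$ is nondecreasing and periodic, so it is a constant $a'\leq\min_kb_k=a_0$. For a pair other than $(\xi,z)$ the inequality is strict, and $d_0(\xi')=d_0(\xi)-2(a_0-a')<d_0(\xi)$.
\end{proof}

\begin{proposition}\label{prop:symmetric}
$\psi\circ\tau_2=\psi$.
\end{proposition}

\begin{proof}
Suppose that $D\neq0$. Let $v^k$ be the lowest power occurring in any $D(\xi)$, and let $\bar D(\xi)$ be its coefficient. The function $\bar D$ has finite support, by Subsection~\ref{subsec:tangleindex}. Choose $\xi$ in this support with $d_0(\xi)$ as small as possible, and let $\eta$ be the holonomy of the pair given by Lemma~\ref{lem:triangular}. The coefficient of $v^{k+n/2}$ in $\sum_{\xi'}\Phi(\eta,\xi')D(\xi')$ is the sum of $\bar D(\xi')$ over the minimal pairs $(\xi',z')$ with holonomy $\eta$. Only $(\xi,z)$ contributes, so this coefficient is $\bar D(\xi)\neq0$. This contradicts Lemma~\ref{lem:orthogonal}.
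\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:criterion} and~\ref{prop:symmetric} prove the theorem for $\tau_2$, and exchanging the two balls proves it for $\tau_1$. Since $K$ is connected, the two tangles pair the punctures differently. Hence $\tau_1\neq\tau_2$, and the third half-turn is $\tau_1\tau_2$. The knot $K^{\tau_2}$ is hyperbolic and consists of the same two tangles, and its mutant by $\tau_1$ is $K^{\tau_1\tau_2}$. So the third case follows from the first two.
\end{proof}

\section{Example: the Kinoshita--Terasaka and Conway knots}\label{sec:example}

The Kinoshita--Terasaka knot $11n42$ and the Conway knot $11n34$ are hyperbolic and differ by one mutation. Theorem~\ref{thm:main} extends the agreement found in \cite{DGG} to all orders in $q$ and to all peripheral classes. By the proof of Proposition~\ref{prop:invariance}, their meromorphic indices coincide as well.

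Gabai \cite{Gabai} showed that these knots have genus $2$ and $3$, respectively. Although the index is a generating series of spun normal surfaces, weighted by Euler characteristic, we obtain:

\begin{corollary}
Neither the full collection of series $I_M(\eta)$ nor the meromorphic index determines the Seifert genus of a hyperbolic knot.
\end{corollary}

\section{Other manifolds and other mutations}\label{sec:other}

Once $S$ is incompressible, the equality of the indices uses the ambient sphere only through Lemma~\ref{lem:geodesic}. It therefore holds for any one-cusped hyperbolic manifold split by a four-punctured sphere into two pieces that satisfy the conclusion of that lemma.

In Proposition~\ref{prop:criterion}, the mutation by $\tau_2$ appears as a hyperelliptic mutation along the genus two surface $\partial M_2$. This surface runs along the cusp, which is what allowed us to cut an ideal triangulation along it. A general closed surface offers no such decomposition.

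\begin{question}
Does the hyperelliptic mutation along an arbitrary closed incompressible surface of genus two preserve the 3D index?
\end{question}

Section~\ref{sec:sign} rests on the pentagon identity, which other state integrals also satisfy. Subsection~\ref{subsec:lowest}, however, uses the expansion in powers of $q$, and for those theories it would have to be replaced by a spectral argument.

\begin{question}
Do Conway mutants have the same invariant in the Teichm\"uller TQFT of Andersen and Kashaev?
\end{question}

\end{document}
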